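# Localisation length in bidimensional random models with non-separable Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle scattered by concentric random δ-barriers whose strength also varies along each circle, so that the Hamiltonian is not separable. The radial disorder is bounded but may have any strength and any stationary ergodic correlations, provided that it contains an independent component, however small, with a bounded density. We prove that all eigenstates are exponentially localised if the angular roughness decays as $r^{-\beta}$ with $\beta>1$. For roughness with random phases we determine the exact decay rate of the Green function. In the separable model this rate is the Lyapunov exponent $\lambda(E)$ of the one-dimensional chain. For almost every strength of the roughness it becomes $\min_{E'\le E}\lambda(E')$, even if the roughness is smooth and decays faster than any power. We discuss the consequences for filters based on correlated disorder.

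## 1. Introduction

Since the work of Anderson [1], it has been known that interference in a random medium can stop the propagation of waves. The effect depends strongly on dimension, and scaling theory singles out two dimensions as the marginal case [2].

One-dimensional (1D) models are the best understood, because their inverse localisation length is the Lyapunov exponent of a product of $2\times2$ matrices. For weak disorder this exponent is fixed by the power spectrum of the potential. Correlations can therefore be used to create windows of weak and strong localisation at chosen energies [3, 4], also in the Kronig-Penney model [5]. Recent work has examined the higher-order corrections inside the transparent windows [6].

Much less is known in two dimensions. A recent preprint establishes pure point spectrum for the square lattice with independent, uniformly distributed site energies [7]. That model does not include the strongly correlated potentials needed to shape the localisation length. For this purpose Corona-Patricio, Kuhl, Mortessagne, Vignolo and Tessieri [8] introduced 2D Kronig-Penney models which separate in polar coordinates. For weakly disordered circular barriers they found that the inverse localisation length is given by the 1D formula, whatever the angular momentum. They proposed to use such structures as band filters.

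Separability is essential to that analysis, and several works suggest that it matters physically. States of large angular momentum fill the gaps of radially periodic operators with dense point spectrum [9, 10]. Planar multilayers with a transmission resonance can lose exponential attenuation above a critical frequency when they are doped with scatterers [11]. Non-uniform layers produce a crossover from localisation towards diffusion [12]. Shima [13] recently added weak angular disorder to a radial random potential and studied, perturbatively and numerically, the localisation of each radial mode along its ring.

The closest rigorous results known to us concern other geometries. On a binary tree, radial localisation survives transversally periodic perturbations [14]. On a strip of fixed width, the decay of eigenstates is governed, at least along a subsequence, by the smallest Lyapunov exponent [15]. In the plane the number of open channels grows with the radius, and the strip theory does not apply.

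In this paper we remove the assumptions of separability and weak disorder from the radial model of [8]. We prove that localisation persists and we compute the localisation length, defined through the decay of the Green function. The mechanism is simple to describe. At radius $r$, a wave of angular momentum $l$ sees the 1D chain at the lower energy $E-l^2/r^2$. Roughness lets the wave change $l$ at a cost which is not exponential in $r$. Far from the centre, the dominant part of the wave keeps readjusting $l$ so as to travel at the most transparent energy below $E$.

The paper is organised as follows. Section 2 defines the model and states the results. Section 3 treats the separable case for angular momenta as large as the radius. Section 4 proves localisation without separability, and section 5 determines the localisation length. We conclude in section 6. Three technical estimates are derived in the appendices.

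## 2. Non-separable models in two dimensions

### 2.1. Model with rough circular barriers

We set $\hbar^2/2m=1$ and consider the Hamiltonian

$$H=-\nabla^2+\sum_{n\ge1}\left[U_n+g\,w_n(\theta)\right]\delta(r-r_n),\tag{1}$$

defined through its quadratic form. Circles of radii $0<s_0<s_1<\dots$ divide the plane into cells. Cell $0$ is the free disc $r<s_0$. Cell $n\ge1$ is the annulus $s_{n-1}<r<s_n$ and contains the $n$-th barrier, which stays at least a fixed distance $d>0$ from its edges.

We write $r_n=r_n^0+\xi_n$ and $U_n=U_n^0+\zeta_n$ and make three assumptions.

(a) The *design* $(s_n-s_{n-1},\,r_n^0-s_{n-1},\,U_n^0)$ is a bounded, stationary, ergodic sequence. It may be periodic or have long-range correlations. The unit of length is the mean cell width, so that $s_n=n+o(n)$.

(b) The *errors* $(\xi_n,\zeta_n)$ are bounded, independent and identically distributed pairs with a bounded joint density. They are independent of the design and may be arbitrarily small.

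(c) The *roughness* $w_n$ is real, is independent of the design and of the errors, and satisfies

$$|w_n(\theta)|\le\mu_n=C_w\,n^{-\beta},\qquad \beta>1.\tag{2}$$

We may assume $\beta<2$, and we put $\kappa=(\beta-1)/5$. For $g=0$ the model is that of [8], with bounded disorder which includes the errors (b).

For $g=0$, the component of $X=\sqrt r\,\psi$ with angular momentum $l$ obeys

$$-X''+\sum_nU_n\delta(r-r_n)X+q(r)X=0,\tag{3}$$

with $q=(l^2-1/4)/r^2-E$. The choice $q=-E$ gives the 1D Kronig-Penney chain. Let $\mathbf M_n$ be the transfer matrix of $(X,X')$ across cell $n$, and let $\mathbf T_{jk}=\mathbf M_k\cdots\mathbf M_j$. For the 1D chain we define

$$\lambda(E)=\lim_{n\to\infty}\frac1n\langle\ln\|\mathbf T_{1n}\|\rangle,\qquad \lambda_*(E)=\min_{E'\le E}\lambda(E').\tag{4}$$

The weak-disorder formula used in [8] is an approximation to $\lambda$. We work with the exact exponent.

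We denote by $H_{jk}$ the restriction of $H$ to the cells $j,\dots,k$ with Dirichlet conditions, and we set $G_{jk}=(H_{jk}-E)^{-1}$. A superscript $0$ on these operators means $g=0$. The indicator of cell $k$ is $\chi_k$, and $\|\psi\|_R$ is the $L^2$ norm in the region $r>R$. Constants $C$ do not depend on cell indices or on the size $N$. Statements valid for almost every disorder realisation, energy or coupling are combined by Fubini's theorem.

### 2.2. Main results

The first result concerns the separable model. Let $G_l(r,r')$ be the kernel of $G^0_{0N}$ in channel $l$, acting on $X$.

**Result 1.** *Fix $E$ and $A>0$. With probability one, uniformly for $1\le j<k\le N$ and $|l|\le Aj$,*

$$\ln|G_l(r_j,r_k)|=-\int_j^k\lambda\!\left(E-\frac{l^2}{r^2}\right)dr+o(N).\tag{5}$$

For fixed $l$ this confirms the conclusion of [8] at any disorder strength. It also shows how that conclusion changes when $l$ is comparable to the radius.

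**Result 2.** *Fix $g$. With probability one $H$ has pure point spectrum, and every eigenfunction of energy $E$ satisfies*

$$\limsup_{R\to\infty}\frac1R\ln\|\psi\|_R\le-\lambda_*(E)<0.\tag{6}$$

*Moreover, for almost every $E$ and every source $f\in L^2$ supported in cell $0$, the equation $(H-E)\psi_f=f$ has a unique square-integrable solution. This solution also satisfies (6).*

For the exact rate we take roughness with independent, uniformly distributed phases $\phi_{nm}$,

$$w_n(\theta)=\sum_{m\ge1}c_{nm}\cos(m\theta+\phi_{nm}).\tag{7}$$

The amplitudes are deterministic and not exponentially small:

$$\sum_m|c_{nm}|\le\mu_n,\qquad \min_{1\le m\le An}|c_{nm}|\ge e^{-o(n)}\quad\text{for every fixed }A.\tag{8}$$

Examples are $c_{nm}=n^{-2}m^{-2}$ and $c_{nm}=e^{-\sqrt n-\sqrt m}$.

**Result 3.** *Assume (7) and (8), and fix a source $f\ne0$ supported in cell $0$. With probability one, for almost every $(E,g)$,*

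$$\lim_{R\to\infty}\frac1R\ln\|\psi_f\|_R=-\lambda_*(E).\tag{9}$$

*For $g=0$ and a source of definite angular momentum, the limit is instead $-\lambda(E)$ for almost every $E$.*

## 3. Disorder with radial symmetry

### 3.1. Products of transfer matrices

Consider (3) with a bounded function $q$ which does not depend on the errors. Fix an integer $p$ and define

$$\Sigma_{jk}=\frac1{p+1}\sum_{i=j}^k\ln\|\mathbf T_{i,i+p-1}\|,\qquad \Delta_{jk}=C\left(\frac{k-j+1}{p}+p\right).\tag{10}$$

The errors prevent systematic cancellations in the product $\mathbf T_{jk}$, so that its logarithm is close to the additive quantity $\Sigma_{jk}$. More precisely, we show in appendix A that, for unit vectors $u,v$ and $y>0$,

$$\ln\|\mathbf T_{jk}\|\le\Sigma_{jk}+\Delta_{jk},\tag{11}$$

$$\Pr\left\{\ln|u\cdot\mathbf T_{jk}v|\le\Sigma_{jk}-\Delta_{jk}-y\right\}\le(p+1)e^{-y/8}.\tag{12}$$

The probability refers only to the errors in cells $j,\dots,k$, all other variables being fixed. The constant in (10) depends on $q$ only through its bound, and it does not depend on $p$.

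We also show there that a solution $\varphi$ with fixed Cauchy data of unit length at one edge of cell $n$ satisfies

$$\Pr\{|\varphi(r_n)|\le\delta\}\le C\delta.\tag{13}$$

### 3.2. The Lyapunov exponent

Averaging (11) and (12) with $q=-E$ gives

$$\left|\lambda(E)-\frac{\langle\ln\|\mathbf T_{1p}\|\rangle}{p+1}\right|\le\frac Cp\tag{14}$$

on bounded energy intervals. Hence $\lambda$ is continuous. By the ergodic theorem, $\Sigma_{1n}/n$ converges to the second term in (14). The convergence is uniform on bounded energy intervals, because the summands are equicontinuous in $E$.

When $q$ becomes large and positive, all four entries of $\mathbf M_n$ tend to $+\infty$, uniformly in $n$. Therefore $\lambda(E)\to\infty$ as $E\to-\infty$, and the minimum in (4) is attained.

To see that it is positive, we use a theorem of Gorodetski and Kleptsyn [16]. Take a compact family of probability laws on $SL(2,\mathbb R)$ with finite logarithmic moments. Suppose that no law in the family admits probability measures $\nu_1,\nu_2$ on the projective line such that almost every matrix maps $\nu_1$ to $\nu_2$. Then the mean logarithm of the norm of a product of $n$ independent matrices with laws in the family is at least $cn$, with $c>0$ depending only on the family.

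We apply this at fixed design. Suppose that $\nu_1$ and $\nu_2$ exist. For a set of barrier positions $r$ of positive measure, there are two different strengths whose matrices $\mathbf M,\mathbf M'$ both map $\nu_1$ to $\nu_2$. The matrix $\mathbf M^{-1}\mathbf M'$ is a non-trivial shear which preserves $\nu_1$. Hence $\nu_1$ is concentrated on its fixed direction, which is that of the solution vanishing at $r$. A solution has finitely many zeros in a cell, so this cannot hold for all these $r$. We conclude that $\lambda(E)>0$ for every $E$, and thus $\lambda_*(E)>0$.

### 3.3. The Green function for arbitrary angular momentum

For $r\le r'$ one has

$$G_l(r,r')=\frac{\varphi_-(r)\varphi_+(r')}{\mathcal W},\tag{15}$$

where $\varphi_-$ and $\varphi_+$ satisfy the inner and outer boundary conditions and $\mathcal W$ is their Wronskian. We normalise them to have unit Cauchy data at $s_{j-1}$ and $s_k$ respectively. These data do not depend on the errors in cells $j,\dots,k$, and $|\mathcal W|$ has the form $|u\cdot\mathbf T_{jk}v|$.

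For $|l|\le Aj$ the function $q$ is bounded beyond $s_{j-1}$. We apply (12) with $y=\sqrt N$ and (13) with $\delta=e^{-\sqrt N}$ to the $O(N^3)$ triples $(j,k,l)$. Together with (11), the Borel-Cantelli lemma gives, for all large $N$,

$$\ln|G_l(r_j,r_k)|=-\Sigma_{jk}+O(N/p).$$

Now cut $[1,N]$ into pieces of length $\delta^2N$, with $\delta$ small and fixed. The pieces below $\delta N$ and the incomplete pieces at the ends of $[j,k]$ contribute $O(\delta N)$ to $\Sigma_{jk}$. On each remaining piece $q$ varies by $O(\delta)$. It can therefore be replaced by a constant, with an error $C_p\delta$ per cell, and the ergodic theorem and (14) apply.

Letting $N\to\infty$, then $\delta\to0$, and finally $p\to\infty$, we obtain Result 1. The same argument gives (5) as an upper bound for arbitrary points of cells $j$ and $k$.

## 4. Localisation in the non-separable model

### 4.1. Elementary estimates

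For $0<\delta\le1$ the trace inequality reads

$$\int_{r=r_n}|\psi|^2\le\delta\|\chi_n\nabla\psi\|^2+C\delta^{-1}\|\chi_n\psi\|^2.\tag{16}$$

It implies $H\ge-\frac12\nabla^2-C$. Hence $H_{aN}$ has at most $CN^2$ eigenvalues in a bounded interval. The energies within $N^{-5}$ of an eigenvalue of some $H_{aN}$, $0\le a\le N$, have measure $O(N^{-2})$ in that interval. For almost every $E$ and all large $N$ we thus have

$$\|G_{aN}\|\le N^5,\qquad 0\le a\le N.\tag{17}$$

Next, let $\psi$ solve $(H-E)\psi=0$ in the cells $j,\dots,k$. Take a radial cutoff $\eta$ which vanishes near the two boundary circles and varies only in the barrier-free margins of the end cells. Then $\eta\psi=G_{jk}[H,\eta]\psi$. The interior gradient estimate for the Helmholtz equation bounds the commutator term, and we obtain

$$\|\chi\psi\|\le C\|\chi G_{jk}\chi_j\|\,\|\chi_j\psi\|+C\|\chi G_{jk}\chi_k\|\,\|\chi_k\psi\|,\tag{18}$$

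where $\chi$ is the indicator of any union of intermediate cells. If $\psi$ vanishes on one boundary circle, the corresponding term is absent and $\chi$ may include that end cell.

The interior gradient estimate, with the barrier term absorbed by (16), also bounds the norm of a solution on the circle $r=r_n$ by $C\|\chi_n\psi\|$.

### 4.2. Decay across a thin ring

Fix a large constant $B$ and a number $0<\epsilon<\kappa/(26B)$. The *ring* $n$ consists of the cells $n,\dots,n+L$, with $L=\lceil B\ln n\rceil$. We first take $g=0$ and bound the Green function of the ring in all channels at once. There are about $n$ open channels, too many for a union bound based on (12). We therefore treat $t=l^2/s_n^2$ as a continuous parameter, so that

$$q=t\,\frac{s_n^2}{r^2}-\frac1{4r^2}-E.$$

For $t$ above a sufficiently large constant $t_0$, the Combes-Thomas estimate [17] bounds the kernel between cells $j$ and $k$ by $Ce^{-\lambda_*|j-k|}$. For $0\le t\le t_0$, the function $q$ differs from $t-E$ by $O(\ln n/n)$. We now exclude three kinds of rings.

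*Atypical rings.* Choose $p$ so that $C/p\le\epsilon/2$ in (10) and (14). Call $n$ typical if the sums of the 1D chain satisfy

$$|\Sigma_{n,n+i-1}-i\lambda(E')|\le\epsilon i$$

for all $i\ge i_0$ and all energies $E'\in[E-t_0,E]$. The probability of this event tends to one as $i_0\to\infty$. By the ergodic theorem we can fix $i_0$ so that the atypical $n$ have density less than $\epsilon$.

Cover $[0,t_0]$ with finitely many closed intervals $J$, on each of which $\lambda(E-t)$ is within $\epsilon$ of a constant $\lambda_J\ge\lambda_*$. For large typical $n$, for $t\in J$ and for cells $j\le k$ in the ring, we have $\Delta_{jk}\le\epsilon L$ and

$$|\Sigma_{jk}-(k-j+1)\lambda_J|\le5\epsilon L,\qquad \ln\|\mathbf T_{jk}\|\le(k-j+1)\lambda_J+6\epsilon L.\tag{19}$$

*Doubly resonant rings.* The idea of excluding simultaneous resonances in independent regions comes from [18, 19]. Let $\varphi_-$ and $\varphi_+$ have Cauchy data $(0,1)$ at the inner and outer edges of the ring. Let $a_\pm(i)$ be the length of their Cauchy data at $s_i$, for $n-1\le i\le n+L$. Define

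$$\begin{aligned}\mathcal B_-&=\{t\in J:\ \ln a_-(i)\le(i-n+1)\lambda_J-7\epsilon L\},\\ \mathcal B_+&=\{t\in J:\ \ln a_+(i)\le(n+L-i)\lambda_J-7\epsilon L\}.\end{aligned}\tag{20}$$

The ring is doubly resonant if these two sets meet for some $i$ and $J$.

Each set is a union of at most $CL$ closed intervals. Indeed, $a_\pm^2$ minus its threshold is an entire function of $t$, bounded by $e^{CL}$ on fixed discs. It exceeds $1/2$ at a fixed large real $t$, where all entries of the cell matrices exceed $e^{\lambda_J}$. Jensen's formula then bounds the number of its zeros in $J$ by $CL$.

If $\mathcal B_-$ and $\mathcal B_+$ meet, an endpoint of one of them lies in the other. At fixed design, the two sets depend on disjoint groups of errors. We fix one group and apply (12), with $y=\epsilon L$, at each endpoint determined by it. In view of (19), the probability that ring $n$ is both typical and doubly resonant is at most $CL^2e^{-\epsilon L/8}$.

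This bound decays as a power of $n$. The sum of $1/n$ over such rings is therefore finite with probability one, and by Kronecker's lemma they have density zero.

*Rings resonant with $E$.* In a bounded energy interval, $H^0_{n,n+L}$ has at most $CL$ eigenvalues in each of $Cn$ channels. The inequality $\|G^0_{n,n+L}\|\le n^{1+\kappa}$ therefore fails only on a set of energies of measure $CLn^{-\kappa}$. By the same summation argument, for almost every $E$ it fails only for a set of $n$ of density zero.

We call the remaining rings *good*. The other rings have upper density at most $\epsilon$.

Take a good ring and $t\in J$. Let $i$ be the largest index for which $t\notin\mathcal B_-$. It exists because $a_-(n-1)=1$. Either $i=n+L$ and $a_+(i)=1$, or $t\notin\mathcal B_+$ at the index $i+1$. In both cases

$$a_-(i)\,a_+(i)\ge C^{-1}e^{L\lambda_J-14\epsilon L}.$$

The kernel (15) has rank one between two adjacent short intervals next to $s_i$. The norm of this part is at least $a_-(i)a_+(i)/(C|\mathcal W|)$, and it cannot exceed $n^{1+\kappa}$. This gives a lower bound on $|\mathcal W|$. Bounding the numerator of (15) with (19), we find that for $r,r'$ in cells $j,k$ the kernel of the ring is at most

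$$Cn^{1+\kappa}e^{26\epsilon L}e^{-\lambda_J|j-k|}\le Cn^{1+2\kappa}e^{-\lambda_*|j-k|}.\tag{21}$$

The last bound holds in every channel.

We now switch on the roughness and expand $G_{n,n+L}$ in its Born series. Each unperturbed propagator is diagonal in $l$, so its norm is bounded by the right-hand side of (21). By the triangle inequality, the product of the exponentials along any path from cell $n$ to cell $n+L$ is at most $e^{-\lambda_*L}$. Each additional scattering contributes a factor

$$C|g|L\,n^{1+2\kappa-\beta}=C|g|L\,n^{-3\kappa},$$

which tends to zero. This is where the condition $\beta>1$ enters. For every good ring with large $n$ we obtain

$$\|\chi_nG_{n,n+L}\chi_{n+L}\|\le n^2e^{-\lambda_*L}.\tag{22}$$

### 4.3. Decay across the whole annulus

Let $a\le j<k\le N$ and $\psi=G_{aN}\chi_j\phi$. Consider a good ring $n\ge\sqrt N$ lying strictly between cells $j$ and $k$. Let $\chi$ be the indicator of all cells beyond this ring.

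We use (18) twice. First we apply it to $\psi$ on the cells $n,\dots,N$. Then we apply it on the ring to functions in the range of $G_{nN}\chi$. This gives

$$\|\chi\psi\|\le C\|\chi G_{nN}\chi_n\|\,\|\chi_n\psi\|,\qquad \|\chi_nG_{nN}\chi\|\le C\|\chi_nG_{n,n+L}\chi_{n+L}\|\,\|G_{nN}\|.$$

By (17) and (22), the norm of the tail of $\psi$ is reduced across the ring by the factor

$$CN^5n^2e^{-\lambda_*L}\le e^{-(\lambda_*-13/B)(L+1)}.$$

Between rings the norm of the tail cannot increase.

Moving outwards from $j$, we select a ring whenever the current cell starts a good one, and otherwise we advance by one cell. For large $N$, the selected rings cover all but $2\epsilon N$ of the cells between $j$ and $k$. We multiply their factors and let $B\to\infty$ along the integers, so that $\epsilon\to0$. With probability one, for almost every $E$, we arrive at

$$\|\chi_kG_{aN}\chi_j\|\le e^{-\lambda_*|k-j|+o(N)},\tag{23}$$

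uniformly for $0\le a\le j,k\le N$. The case $k<j$ follows by self-adjointness.

Now let $\psi_N=G_{0N}f$, extended by zero, and let $\eta$ be a cutoff varying in cell $N$. Then

$$\psi_{N+1}-\eta\psi_N=-G_{0,N+1}[H,\eta]\psi_N,$$

so that $\|\psi_{N+1}-\psi_N\|\le CN^5\|\chi_N\psi_N\|$. By (23), the sequence converges to a square-integrable solution $\psi_f$, with

$$\|\psi_f-\psi_N\|\le e^{-\lambda_*N+o(N)}.\tag{24}$$

Since $\psi_N$ vanishes for $r>s_N$, the solution satisfies (6). It is unique unless $E$ is one of the countably many eigenvalues of $H$.

### 4.4. The eigenstates

Let $\mathcal E$ be the set of energies at which (23) holds for $a\ge3$. Its complement has measure zero, and $\mathcal E$ does not depend on the first two barriers. If $E\in\mathcal E$, every subexponentially bounded solution of $(H-E)\psi=0$ satisfies (6). This follows from (18) on the cells $3,\dots,3k$, with $\chi=\chi_k$.

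It remains to show that $\mathcal E$ carries the whole spectral measure. We use two standard facts.

The first is the eigenfunction expansion, which holds for δ-barriers [20]. The spectral projections $P(\cdot)$ of $H$ are integrals over non-zero, subexponentially bounded solutions.

The second is spectral averaging [21, 22]. Let $\tau_n\psi=\sqrt{r_n}\,\psi(r_n,\cdot)$. For every bounded Borel set $\mathcal N$ and every function $h$ on the circle,

$$\int dU_n\,\|P(\mathcal N)\tau_n^*h\|^2\le|\mathcal N|\,\|h\|^2.$$

The strengths $U_1$ and $U_2$ have conditional densities. Hence, with probability one, $P(\mathbb R\setminus\mathcal E)\tau_n^*=0$ for $n=1,2$. For spectrally almost every $E\notin\mathcal E$, the solutions in the expansion therefore vanish on both circles $r_1$ and $r_2$.

The Dirichlet eigenvalues of the annulus $r_1<r<r_2$ decrease strictly with $r_2$, which has a density. With probability one, none of them is a Dirichlet eigenvalue of the disc $r<r_1$. A solution vanishing on both circles must then vanish in the disc or in the annulus. Its Cauchy data are zero on the adjacent barriers and, channel by channel, it vanishes in every well.

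Thus $P(\mathbb R\setminus\mathcal E)=0$. All the solutions in the expansion decay exponentially, the spectrum is pure point, and Result 2 is proved.

## 5. The localisation length

### 5.1. An optimal scattering path

We now show that $\psi_f$ does not decay faster than (6) requires. We first find one large term of the Born series. We then prove that, for almost every $g$, the other terms do not cancel it.

Choose $l_0$ so that $f$ has a non-zero component in that channel. The overlap of this component with the regular Bessel solution is an entire function of $E$ which does not vanish identically. We discard its zeros. Beyond the first barrier, the $l_0$ component of $G^0_{0N}f$ is then a non-zero multiple of $G_{l_0}(r_1,\cdot)$, with a coefficient independent of $N$.

This already settles the case $g=0$ of Result 3. For a source of definite angular momentum, section 3.3 gives $\|\chi_k\psi_N\|=e^{-\lambda(E)k+o(N)}$. Taking for $N$ a sufficiently large fixed multiple of $k$ makes the error (24) negligible.

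For the rough model, fix $\sigma>1$ and an integer $K$. Let $N$ run through the sequence $\lfloor\sigma^i\rfloor$. Put $x_k=\sigma^{k-K-1}$ for $1\le k\le K+1$, and define

$$S_k=\min_{b\ge0}\int_{x_k}^{x_{k+1}}\lambda\!\left(E-\frac{b^2}{x^2}\right)dx,\qquad S=\lambda(E)\,x_1+\sum_{k=1}^KS_k.\tag{25}$$

Each $S_k$ is positive. Let $b_k$ be a minimiser. Choose integers $l_k=b_kN+O(1)$ such that $m_k=l_k-l_{k-1}\ne0$. The wave will be scattered from channel $l_{k-1}$ to channel $l_k$ at the barrier $n_k=\lfloor x_kN\rfloor$, for $1\le k\le K$. We also set $n_0=1$ and $n_{K+1}=N-1$.

Let $\tau=(\tau_1,\dots,\tau_N)$ and $\mathcal G=\tau G^0_{0N}\tau^*$. Let $w$ denote multiplication by $w_n$ on the $n$-th circle, and let $e$ be the unit vector in channel $l_K$ on circle $N-1$. We study the amplitude

$$F(g)=(e,\tau\psi_N)=\left(e,\,(1+g\mathcal Gw)^{-1}\tau G^0_{0N}f\right)=\sum_{i\ge0}F_i\,g^i,\tag{26}$$

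where the series converges for small $g$.

Let $z_k=\exp\left(i\,\mathrm{sgn}(m_k)\,\phi_{n_k,|m_k|}\right)$. With all other phases fixed, $F_K$ is a Laurent polynomial in $z_1,\dots,z_K$, with exponents between $-K$ and $K$. To produce the monomial $z_1\cdots z_K$, each of the $K$ scatterings must supply one factor. Up to a non-zero constant, its coefficient is therefore

$$\prod_{k=1}^Kc_{n_k,|m_k|}\ \sum_\pi\ \prod_{i=0}^KG_{l_i^\pi}\!\left(r_{n_{\pi(i)}},r_{n_{\pi(i+1)}}\right).\tag{27}$$

The sum runs over permutations $\pi$ of $1,\dots,K$, with $\pi(0)=0$ and $\pi(K+1)=K+1$. The intermediate channels are $l_i^\pi=l_0+m_{\pi(1)}+\dots+m_{\pi(i)}$.

Result 1 applies to every propagator in (27). The identity permutation gives a term of modulus $e^{-SN+o(N)}$. Every other permutation crosses each interval $[x_k,x_{k+1}]$ at least once, and one of them at least three times. Whatever the channel, each crossing costs at least $S_kN$ in the exponent. These terms are thus smaller by a factor $e^{-2N\min_kS_k+o(N)}$. By (8), the whole coefficient (27) has modulus $e^{-SN+o(N)}$.

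We now use Mahler's inequality [23]. If a polynomial $\mathcal P$ has degree at most $D$ in each of $K$ variables, its coefficients are bounded by $2^{KD}\exp\langle\ln|\mathcal P|\rangle$, where the average is over the unit torus. It follows that the non-negative variable $\ln(\max_z|F_K|/|F_K|)$ has a mean bounded in terms of $K$ alone.

This variable exceeds $\sqrt N$ with probability $O(N^{-1/2})$, which is summable along our sequence. Since $\max_z|F_K|$ is at least the modulus of any coefficient, with probability one

$$|F_K|\ge e^{-SN-o(N)}.\tag{28}$$

### 5.2. From one Born term to finite coupling

The series (26) need not converge at fixed $g$, because of resonances. We remove the corresponding poles with a determinant.

Let $\mu$ denote multiplication by $\mu_n$ on the $n$-th circle. Write $w=\mu^{1/2}\hat w\mu^{1/2}$, with $\|\hat w\|\le1$. The operator $Q=\mu^{1/2}\mathcal G\mu^{1/2}$ is compact and self-adjoint, and $\|Q\|\le CN^5$ by (17). Put $\Lambda=N^\kappa$, and let $\nu$ be the number of eigenvalues of $Q$ with modulus greater than $1/(2\Lambda)$. We show in appendix B that, for almost every $E$ and all large $N$ in our sequence,

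$$\nu\le N^{1-\kappa}.\tag{29}$$

Split $Q=Q_1+Q_2$, where $Q_1$ has rank $\nu$ and $\|Q_2\|\le1/(2\Lambda)$. For complex $|g|\le\Lambda$ we have

$$1+gQ\hat w=(1+gQ_2\hat w)(1+\mathcal R),\qquad \mathcal R=g(1+gQ_2\hat w)^{-1}Q_1\hat w.$$

The first factor has an inverse of norm at most $2$. The operator $\mathcal R$ has rank at most $\nu$ and norm at most $N^6$.

Set $\mathcal D(g)=\det(1+\mathcal R)$. By Cramer's rule, both $\mathcal D$ and $\mathcal D\,(1+\mathcal R)^{-1}$ are analytic and bounded by $e^{C\nu\ln N}=e^{o(N)}$. Moreover

$$F(g)=\left(\mu^{-1/2}e,\,(1+gQ\hat w)^{-1}\mu^{1/2}\tau G^0_{0N}f\right),$$

and the two vectors in this product have polynomially bounded norms. Hence $\Phi=\mathcal DF$ is analytic and bounded by $e^{o(N)}$ on the disc $|g|\le\Lambda$.

For $|g|\le N^{-8}$ the Born series converges and $|\mathcal D|\ge1/2$. Cauchy's inequality and (28) then provide a point $g_0$, with $|g_0|=N^{-8}$, at which

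$$|\Phi(g_0)|\ge\tfrac12N^{-8K}|F_K|\ge e^{-SN-o(N)}.$$

An analytic function which is bounded on a very large disc cannot be much smaller than $|\Phi(g_0)|$ on a large part of a fixed interval. Appendix C makes this precise. For every bounded real interval $I$ and every $\epsilon>0$,

$$\left|\left\{g\in I:\ |\Phi(g)|<e^{-\epsilon N}|\Phi(g_0)|\right\}\right|\le\frac{C}{(\epsilon\ln N)^2}.\tag{30}$$

This is summable along our geometric sequence. Since $|\mathcal D|\le e^{o(N)}$, we obtain $|F(g)|\ge e^{-SN-o(N)}$ for almost every real $g$.

Finally we return to the infinite system. With a cutoff $\eta$ varying in cell $N$, we have $\psi_N=\eta\psi_f-G_{0N}[H,\eta]\psi_f$. The estimates of section 4.1 give

$$|F(g)|\le C\|\chi_{N-1}\psi_N\|\le CN^5\|\psi_f\|_{s_{N-2}}.$$

The norm $\|\psi_f\|_R$ decreases with $R$, and the ratio of consecutive values of $N$ tends to $\sigma$. Hence

$$\liminf_{R\to\infty}\frac1R\ln\|\psi_f\|_R\ge-\sigma S.$$

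Let $E_*\le E$ be an energy at which $\lambda(E_*)=\lambda_*(E)$. The choice $b=x_k\sqrt{E-E_*}$ in (25) gives

$$S\le\lambda(E)\,\sigma^{-K}+\max_{1\le y\le\sigma}\lambda\!\left(E-\frac{E-E_*}{y^2}\right).$$

Let $K\to\infty$ and then $\sigma\to1$ along a sequence. The right-hand side tends to $\lambda_*(E)$, because $\lambda$ is continuous. Together with (6), this proves Result 3.

### 5.3. Consequences for filters

Result 3 tells us exactly when the localisation length of the rough model has its 1D value. This happens if and only if no energy below $E$ has a smaller Lyapunov exponent.

In particular, $\lambda_*$ cannot increase with the energy. A stop window which lies above a transparent window attenuates the wave, asymptotically, no faster than the transparent window does. The filters studied in [8] have a transparent window at the bottom of the first band. For a design of that type, this window limits the attenuation rate in all the stop windows and band gaps above it.

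The effect can be arbitrarily large. Take a periodic design with $U_n^0=U>0$, and let the errors shrink to zero. At an energy $E'$ inside the first band, the unperturbed products of transfer matrices are bounded. The inequality $\lambda(E')\le p^{-1}\langle\ln\|\mathbf T_{1p}\|\rangle$ then shows that $\lambda(E')\to0$. At a higher energy $E$ inside a gap, the unperturbed matrix has a strictly invariant expanding cone, which survives small errors. Thus $\lambda(E)$ stays bounded away from zero, while $\lambda_*(E)\to0$.

## 6. Conclusions

We have studied concentric random barriers without assuming separability or weak disorder. Exponential localisation survives every angular roughness which decays as $r^{-\beta}$ with $\beta>1$. The 1D localisation length in general does not. For roughness satisfying (7) and (8), the decay rate of the Green function changes from $\lambda(E)$ at $g=0$ to $\min_{E'\le E}\lambda(E')$ at almost every other $g$. Correlated disorder can still shape the localisation length in two dimensions, but only a length which does not decrease with energy withstands such roughness.

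The results have definite limits. They are asymptotic, and we have not estimated the thickness beyond which a given roughness dominates, so thin filters may still behave as predicted in [8]. The exact rate refers to the wave emitted by a fixed source. For eigenfunctions we have proved only the bound (6), and we have not treated the transmission coefficient of an open annulus. The proofs need the independent errors (b), and they leave open the range $\beta\le1$.

## Appendix A. Large deviations for the transfer matrices

Let $\mathbf F(r',r)$ be the transfer matrix of (3) without barriers. Then

$$\mathbf M_n=\mathbf F(s_n,r_n)\begin{pmatrix}1&0\\U_n&1\end{pmatrix}\mathbf F(r_n,s_{n-1}).$$

For unit vectors $u$ and $v$ it follows that

$$u\cdot\mathbf M_nv=c+U_n\,\varphi(r_n)\,\tilde\varphi(r_n).$$

Here $c$ does not depend on the barrier, and $\varphi,\tilde\varphi$ are barrier-free solutions with unit Cauchy data at the two edges of the cell.

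Such solutions satisfy $|\varphi|+|\varphi'|\ge1/C$ and $|\varphi''|\le C$. The set where $|\varphi|\le\delta$ therefore has length at most $C\delta$, which proves (13).

Consequently $|\varphi\tilde\varphi|\le\delta^{1/2}$ at $r_n$ with probability at most $C\delta^{1/4}$. Outside this event, the condition $|u\cdot\mathbf M_nv|\le\delta$ confines $U_n$ to an interval of length $2\delta^{1/2}$. Hence

$$\Pr\{|u\cdot\mathbf M_nv|\le\delta\}\le C\delta^{1/4},\qquad \left\langle|u\cdot\mathbf M_nv|^{-1/8}\right\rangle\le C.\tag{A.1}$$

We now group the matrices into blocks, as in [16]. Fix a residue class modulo $p+1$. Call *junctions* the cells of $[j,k]$ in this class, together with cell $k$. Let $\Sigma'$ be the sum of $\ln\|\mathbf B\|$ over the blocks $\mathbf B$ of $p$ cells lying between consecutive junctions.

The remaining cells which are not junctions number at most $2p$, and they change any logarithm by at most $Cp$. The average of $\Sigma'$ over the $p+1$ classes differs from $\Sigma_{jk}$ by at most $Cp$. Submultiplicativity of the norm now gives (11).

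For the lower bound, fix all errors except those at the junctions. Let $v_i$ be the direction of the vector entering junction $i$. Let $u_i$ be the most expanded direction of the following block, and take $u_i=u$ at the last junction. For any vector $x$, that block satisfies $|\mathbf Bx|\ge\|\mathbf B\|\,|u_i\cdot x|$. Therefore

$$\ln|u\cdot\mathbf T_{jk}v|\ge\Sigma'-Cp-\sum_iY_i,\qquad Y_i=-\ln|u_i\cdot\mathbf M_iv_i|.$$

The vector $v_i$ depends only on earlier junctions. By (A.1), the conditional mean of $e^{Y_i/8}$ is thus bounded by a constant. Markov's inequality shows that $\sum_iY_i$ reaches $y$ plus $C$ times the number of junctions with probability at most $e^{-y/8}$. We apply this to all $p+1$ classes and average the resulting inequalities. This gives (12).

## Appendix B. The number of resonant modes

Consider the separable operators $H^0_{0N}+y\,\tau^*\mu\tau$, with $|y|<2\Lambda$. Their eigenvalues $E_i(y)$ are non-decreasing in $y$.

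By the Birman-Schwinger principle, $-1/y$ is an eigenvalue of $Q$ exactly when $E$ is one of the $E_i(y)$, and the multiplicities agree. Hence $\nu$ counts the solutions of $E_i(y)=E$. For a bounded energy interval $I$, a change of variables and the Hellmann-Feynman formula give

$$\int_I\nu\,dE\le\int_{-2\Lambda}^{2\Lambda}dy\sum_{n\le N}\mu_n\,\mathrm{Tr}\left[\tau_nP_y(I)\tau_n^*\right],\tag{B.1}$$

where $P_y(I)$ is the spectral projection on $I$.

The contribution of channel $l$ to the trace is the maximum of $|X(r_n)|^2$ over normalised functions $X$ of that channel in the range of $P_y(I)$. The barrier strengths are at most $C\Lambda$. By (16), such a function has kinetic energy at most $C\Lambda^2$, and $|X(r_n)|^2\le C\Lambda$.

For $l\ne0$ the kinetic energy is at least $\|X'\|^2+\frac34l^2\|X/r\|^2$. Only channels with $|l|\le C\Lambda N$ can therefore contribute, and for them

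$$|X(r_n)|^2\le2\|X'\|\,\|X\|_{L^2(0,r_n)}\le C\Lambda^2\min(1,n/|l|).$$

Summing over $l$ bounds the trace by $C\Lambda^2n\ln N$. Substitution in (B.1) yields

$$\int_I\nu\,dE\le C\Lambda^3N^{2-\beta}\ln N=CN^{1-2\kappa}\ln N.$$

Thus (29) fails on a set of energies of measure at most $CN^{-\kappa}\ln N$. This is summable along a geometric sequence, which proves the claim.

## Appendix C. An estimate for analytic functions

The following argument is a variant of Cartan's minimum-modulus estimate [24]. Analyticity in a coupling constant has been used in a similar spirit to obtain generic lower bounds on the number of scattering resonances [25].

Let $\Psi(g)=\ln(\max|\Phi|/|\Phi(g)|)$, where the maximum is taken over $|g|\le\Lambda$. Then $\Psi\ge0$, and section 5.2 gives $\Psi(g_0)\le CN$. By the Poisson-Jensen formula, $\Psi$ is the sum of a non-negative harmonic function and of the Green functions of the disc with poles at the zeros $z$ of $\Phi$.

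The harmonic part and the terms with $|z|>\sqrt\Lambda$ form a non-negative harmonic function in $|g|<\sqrt\Lambda$. By Harnack's inequality, its values at $g\in I$ and at $g_0$ differ by at most $CN/\sqrt\Lambda$.

For $|z|\le\sqrt\Lambda$ and bounded $g$, the Green function equals $\ln(\Lambda/|g-z|)+O(1)$. At $g_0$ it is at least $\frac12\ln\Lambda-C$, so there are at most $CN/\ln\Lambda$ such zeros. Each of them contributes to $\Psi(g)-\Psi(g_0)$ at most

$$C+\ln\left(1+\frac{C}{|g-z|}\right),$$

whose norm in $L^2(I)$ is bounded uniformly in $z$.

The positive part of $\Psi-\Psi(g_0)$ therefore has norm at most $CN/\ln N$ in $L^2(I)$. Chebyshev's inequality gives (30).
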